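\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbf{C}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\gm}{\mathbb{G}_{m}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\cu}{\mathcal{U}}
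\newcommand{\cy}{\mathcal{Y}}
\newcommand{\kss}{\mathfrak{S}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\bmax}{b_{\max}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf The Severi problem for spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a ruled surface over a complex curve $X$ of genus $h\ge 1$, with a section of self-intersection at most $-2h$.
We solve the Severi problem for $S$ in every numerical class and every genus: the irreducible components of a Severi variety are in bijection with an explicit finite set of \'etale coverings of $X$.
As a special case, we obtain the irreducible components of all the $\delta$-strata in the elliptic locus of the Hitchin base for $\mathrm{GL}_{n}$, for any twisting line bundle of degree at least $2h$.
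For $h\ge 2$, the statement becomes false if $2h$ is replaced by $2h-1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected projective curve over $\bc$ of genus $h\ge 1$, and let $L$ be a line bundle on $X$ of degree $\ell\ge 2h$.
Let $p:S\to X$ be the projective completion of the total space of $L$, let $\sigma$ be the section at infinity, $\sigma_{0}$ the zero section and $F$ a fiber.
Then $\sigma^{2}=-\ell$, and every $\bp^{1}$-bundle over $X$ with a section of self-intersection at most $-2h$ is of this form.
For integers $n\ge 1$, $m\ge 0$ and $g$, the \emph{Severi variety} is the locus
$$
V_{n,m,g}=\big\{C\subset S \text{ integral of geometric genus }g\ \big|\ C\cdot F=n,\ C\cdot \sigma=m\big\}
$$
in the Hilbert scheme of $S$. The \emph{Severi problem} asks for its irreducible components.

For the projective plane, Harris \cite{harris} proved that the Severi varieties are irreducible.
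The same holds for the ruled surfaces over $\bp^{1}$, by the work of Shevchishin \cite{shevchishin} and Tyomkin \cite{tyomkin}.
Over a base of positive genus there is a discrete invariant.
Let $Y$ be the normalization of $C\in V_{n,m,g}$. The covering $Y\to X$ has
\begin{equation}\tag{1}\label{def b}
b=2g-2-n(2h-2)
\end{equation}
branch points, counted with multiplicity, and it factors through a maximal \'etale covering $X'\to X$.
Gabai and Kazez \cite{gk} showed that $X'$ is the only deformation invariant of a simply branched covering with given $n$ and $b$.
Bujokas \cite{bujokas} deduced that it is also the only invariant for the curves in $E\times \bp^{1}$, $E$ elliptic, whose degree over $\bp^{1}$ is at least $2g-1$.
Zahariuc \cite{zahariuc} found an answer of the same shape for the primitive class of a general abelian surface, and the singularities of the general member on an Atiyah ruled surface have been determined in \cite{ccz}.

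The hypothesis of Bujokas makes the relevant line bundle on $Y$ non-special.
On $S$ the corresponding range is $b<n(\ell-2h+2)+m$, which is linear in $n$, whereas $b$ takes all the even values up to $(n-1)(n\ell+2m)$.
We know of no irrational ruled surface for which the problem has been solved in all the classes and genera. We do this for the surfaces $S$.

Call a connected \'etale covering $X'\to X$ of degree $k$ \emph{admissible} if $k$ divides $n$ and
$$
\text{either}\quad b=0 \text{ and } k=n, \qquad\text{or}\quad 0<b\le \Big(\frac{n}{k}-1\Big)(n\ell+2m).
$$

\begin{mainthm}[Theorems \ref{primitive theorem} and \ref{classification}]\label{main numerical}
Every irreducible component of $V_{n,m,g}$ has dimension $2m+n(\ell-2h+2)+g-1$, and its general member is nodal.
The maximal \'etale subcovering of the general member defines a bijection between the irreducible components of $V_{n,m,g}$ and the isomorphism classes of admissible coverings of $X$.
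\end{mainthm}

Neither $X$ nor $L$ is assumed to be general.
For $m=0$ the curves are the spectral curves of $L$-twisted Higgs bundles of rank $n$, and the Severi varieties are the $\delta$-strata which enter the support theorem of Ng\^o \cite{ngo}. As $b=n(n-1)\ell-2\delta$ in this case, the theorem reads:

\begin{maincor}\label{main hitchin}
Let $n\ge 2$. Let $A_{\delta}\subset \bigoplus_{i=1}^{n}H^{0}(X,L^{i})$ be the locus of the integral spectral curves with $\delta$-invariant $\delta$.
For $0\le \delta<\frac{1}{2}n(n-1)\ell$, the irreducible components of $A_{\delta}$ are in bijection with the conjugacy classes of subgroups of $\pi_{1}(X)$ whose index $k$ satisfies
$$
k\mid n\quad\text{and}\quad \frac{n^{2}\ell}{2}\Big(1-\frac{1}{k}\Big)\le \delta.
$$
For $\delta=\frac{1}{2}n(n-1)\ell$, they are in bijection with the conjugacy classes of subgroups of index $n$.
In particular, $A_{\delta}$ is irreducible for $0\le\delta<n^{2}\ell/4$.
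\end{maincor}

For $m>0$, one can fix the linear equivalence class of $C$ as well. The components then split further, and the splitting is governed by the abelian part of $X'\to X$.

\begin{mainthm}[Theorem \ref{classification} and Proposition \ref{lifts}]\label{main linear}
Let $M$ be a very ample divisor of degree $m$ on $X$. The number of irreducible components of $V_{n,m,g}\cap|n\sigma_{0}+p^{*}M|$ is
$$
\sum_{H}\,\big[H_{1}(X,\bz):\overline{H}+m\,\overline{N(H)}\,\big].
$$
Here $H$ runs through the conjugacy classes of the subgroups of $\pi_{1}(X)$ which define admissible coverings, $N(H)$ is the normalizer of $H$, and the bar denotes the image in $H_{1}(X,\bz)$.
\end{mainthm}

The plan of the proof, a degeneration followed by a monodromy argument, is that of Harris, and so is the idea of producing degenerations by imposing tangency to a fixed curve.
Two points need a different treatment here.
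The first is the degeneration, since a spectral curve can never split off a fiber.
Instead, we show that if no degeneration occurs, then the branch divisor maps a complete curve to an affine variety, and so it cannot move (Proposition \ref{find drop}). This is close in spirit to the bound of Diaz \cite{diaz} for the complete subvarieties of the moduli space of curves.
The second is that the degeneration ends with a union of curves whose normalizations are \'etale over $X$, and there are many such unions.
We do not try to compare them. We use the theorem of Gabai and Kazez for four branch points to find a node which no finite \'etale covering of $X$ can detect (Lemma \ref{redundant node}). This reduces the problem to coverings with two branch points.

The bound $\ell\ge 2h$ is sharp for every $h\ge 2$, see Example \ref{sharp}. The ruled surfaces below the bound, which include $X\times \bp^{1}$ and the case $L=K_{X}$, are not treated here.

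\subsection*{Notations and standard facts}

\paragraph{(1)}
Let $\pi:Y\to X$ be a finite morphism from a smooth projective curve, possibly disconnected. Its \emph{branch divisor} is the push-forward of the ramification divisor. It has even degree, and its multiplicity at $x$ is $\deg\pi-|\pi^{-1}(x)|$. There are finitely many coverings with given degree and branch divisor.

\paragraph{(2)}
We set $e=\ell-2h+2$, so that $e\ge 2$. We have $-K_{S}-\sigma\sim \sigma+p^{*}(L-K_{X})$.

\paragraph{(3)}
Let $D$ be an effective divisor of degree $m\ge 0$ on $X$, with equation $a_{0}$. Let $y$ be the tautological section of $p^{*}L$ on $S-\sigma$. A point $a$ of
$$
A(n,D)=\bigoplus_{i=1}^{n}H^{0}\big(X,L^{i}(D)\big)
$$
defines the divisor $C_{a}=\{a_{0}y^{n}+a_{1}y^{n-1}+\cdots+a_{n}=0\}$ on $S$, with which we identify it. These are exactly the effective divisors of degree $n$ over $X$ which cut out $D$ on $\sigma\cong X$.
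\emph{Until \S\ref{consequence} we assume that $D$ is reduced.} Then $C_{a}$ is smooth along $\sigma$, and any fiber of $p$ contained in $C_{a}$ lies over $D$ and has multiplicity one.

\paragraph{(4)}
We call $C_{a}$ \emph{horizontal} if it is reduced and contains no fiber. This is an open condition.
In general, let $C_{a}^{\flat}$ be the reduced union of the components of $C_{a}$ other than the fibers, let $\nu:Y_{a}\to C_{a}^{\flat}$ be its normalization and $\pi=p\circ\nu$. We denote by $B(a)$ the branch divisor of $\pi$ and by $b(a)$ its degree. Set
$$
\bmax=(n-1)(n\ell+2m),\qquad d(b)=m+n(\ell+1-h)+b/2.
$$
If $C_{a}$ is horizontal, adjunction and Riemann--Roch give
$$
b(a)=\bmax-2\delta(C_{a}),\qquad d(b(a))=\dim A(n,D)-\delta(C_{a}).
$$

\paragraph{(5)}
Let $\pi:Y\to X$ be of degree $n$, let $P$ be an effective divisor with $\pi_{*}P=D$, and let $\lambda\in H^{0}(Y,\pi^{*}L(P))$. The characteristic polynomial of $\lambda$, multiplied by $a_{0}$, defines a point $C_{\lambda}$ of $A(n,D)$. Every horizontal curve arises in this way from its normalization, with $P=\nu^{*}\sigma$ and $\lambda=\nu^{*}y$.

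\paragraph{(6)}
In the miniversal deformation of a plane curve singularity, the $\delta$-constant locus has pure codimension $\delta$ \cite{dh}. Hence in a family of reduced curves on $S$ over a smooth base, every component of the locus where the $\delta$-invariant equals $\delta$ has codimension at most $\delta$.

\paragraph{(7)}
The \emph{uniform position theorem} states that the monodromy group of the general hyperplane section of an integral complex projective curve is the full symmetric group (\cite{acgh}, Chap.~III, \S1).

\section{The spectral curves and their nodal deformations}

\subsection{Dimension estimates}

The first lemma is a variant of the estimates of Zariski \cite{zariski}, Arbarello--Cornalba \cite{ac} and Caporaso--Harris \cite{ch}. We include the proof, as the curves may be reducible.

\begin{lem}\label{dimension}
Let $W\subset A(n,D)$ be an irreducible subvariety whose general member $C$ is horizontal, with $b(C)=b$.
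\begin{enumerate}[nosep,label=$(\arabic*)$]
\item We have $\dim W\le d(b)$. In case of equality, $C$ is nodal.
\item Let $x_{0}\in X-D$ and $t=|C\cap p^{-1}(x_{0})|$. Then $\dim W\le d(b)-n+t$.
\end{enumerate}
The inequality in $(1)$ holds also if $D$ is not reduced.
\end{lem}

\begin{proof}
After shrinking $W$, we can assume that it is smooth and that the normalizations form a smooth family. We can assume moreover that the points of $Y$ lying over the singular points, over $\sigma$ and over $x_{0}$ are \'etale over $W$, with locally constant multiplicities in $\nu^{*}\sigma$ and $\pi^{*}x_{0}$.

A tangent vector to $W$ at $C$ is a section $\dot\varphi$ of $\co_{S}(C)$ which vanishes on $\sigma$. It is determined by its restriction to $C$, because $H^{0}(S,\co_{S}(-\sigma))=0$.
Let $(u,v)$ be local coordinates on $S$, let $\varphi$ be a local equation of the curve and $z$ a local coordinate on $Y$. Differentiating $\varphi(u(z),v(z))=0$ along $W$ and along $Y$, we get
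\begin{equation}\label{residue}
\dot\varphi\,\frac{du}{\varphi_{v}}=(\dot u\,v_{z}-\dot v\,u_{z})\,dz.
\end{equation}
So the Poincar\'e residue of $\dot\varphi$ is a regular section of $K_{Y}\otimes\nu^{*}\co_{S}(-K_{S})$.
Suppose that $u$ is an equation of $\sigma$ or of $p^{-1}(x_{0})$. We can choose $z$ such that $u=z^{k}$ throughout the family. If the image of the point $z=0$ doesn't move to first order, then $\dot u=0$ and $\dot v(0)=0$, and (\ref{residue}) vanishes to order $k$.
This applies at every point over $\sigma$, and we obtain an injection
\begin{equation}\label{tangent}
T_{C}W\hookrightarrow H^{0}(Y,\cn),\qquad \cn=K_{Y}\otimes\nu^{*}\co_{S}(-K_{S}-\sigma).
\end{equation}
The tangent vectors which fix the $t$ points of $C\cap p^{-1}(x_{0})$ form a subspace of codimension at most $t$, and by the same remark it is sent into $H^{0}(Y,\cn(-\pi^{*}x_{0}))$.

Let $Y_{i}$ be a component of $Y$, of degree $n_{i}$ over $X$ and with intersection number $m_{i}$ with $\sigma$. Then $\deg\cn|_{Y_{i}}=\deg K_{Y_{i}}+m_{i}+n_{i}e$. As $e\ge 2$, both $\cn$ and $\cn(-\pi^{*}x_{0})$ are non-special, and their spaces of sections have dimension $d(b)$ and $d(b)-n$. This gives the two inequalities.

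Suppose that $D$ is reduced and that (\ref{tangent}) is an isomorphism. Let $c$ be a singular point of $C$, so $c\notin\sigma$.
Any set of at most three points of $\nu^{-1}(c)$ imposes independent conditions on $H^{0}(Y,\cn)$. Indeed, a component with $n_{i}=1$ contains at most one of them and has $m_{i}+n_{i}e\ge 2$, while the other components have $m_{i}+n_{i}e\ge 4$.
On the other hand, the value of (\ref{residue}) at a point $\tilde c\in\nu^{-1}(c)$ is $\xi\wedge d\nu(\tilde c)$, where $\xi\in T_{c}S$ is the velocity of the singular point.
Independence at one point shows that the branches are smooth, and at two points that they are transverse. There cannot be three branches, because $T_{c}S$ has dimension two. So $c$ is a node.
\end{proof}

\begin{cor}\label{general bound}
Let $W\subset A(n,D)$ be any irreducible subvariety, with general member $C$. Suppose that $C^{\flat}\in A(n',D')$. Let $m'=\deg D'$, $b'=b(C)$ and $t'=|C\cap p^{-1}(x_{0})|$, where $x_{0}\in X-D$.
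\begin{enumerate}[nosep,label=$(\arabic*)$]
\item We have $\dim W\le m'+n'(\ell-h)+b'/2+t'$.
\item If $b'\le b$ and $\dim W\ge d(b)$, then $C$ is horizontal and nodal, and $b'=b$.
\end{enumerate}
\end{cor}

\begin{proof}
The map $C\mapsto C^{\flat}$ is a morphism with finite fibers on a dense open subset of $W$. We apply Lemma \ref{dimension} to its image, and get (1). As $t'\le n'\le n$ and $m'\le m$, the hypothesis of (2) forces $(n',m',b')=(n,m,b)$. Then $C=C^{\flat}$ and we are in the case of equality.
\end{proof}

\begin{lem}\label{semicontinuity}
Let $a:T\to A(n,D)$ be a morphism from a smooth connected curve, whose general value is horizontal. For $\tau_{0}\in T$, let $B_{0}$ be the limit of the divisors $B(a(\tau))$ as $\tau\to\tau_{0}$. Then $B(a(\tau_{0}))\le B_{0}$.
\end{lem}

\begin{proof}
Let $\cy$ be the normalization of $X\times T$ in the generic member of the family. It is finite and flat over $X\times T$, as a normal surface is Cohen--Macaulay, and its general fiber over $T$ is $Y_{a(\tau)}$.
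By Abhyankar's lemma, after a finite base change the fiber $\cy_{0}$ over $\tau_{0}$ is reduced. The discriminant commutes with base change, so the discriminant divisor of $\cy_{0}\to X$ is $B_{0}$.

Over $X-D$, the section $y$ is regular on $\cy$ and its characteristic polynomial is the equation of $C_{a(\tau)}$, for every $\tau$. Hence the normalization $Y'$ of $\cy_{0}$ maps onto $Y_{a(\tau_{0})}$. It follows that $B(a(\tau_{0}))$ is at most the branch divisor of $Y'$, which is at most $B_{0}$.
\end{proof}

\subsection{Smoothing of the nodes}\label{smoothing}

Let $U_{b}\subset A(n,D)$ be the locus of the horizontal nodal curves $C$ with $b(C)=b$.

\begin{lem}\label{independent}
At a point $C\in U_{b}$, the map from $A(n,D)$ to the product of the miniversal deformation spaces of the nodes of $C$ is a submersion. In particular, $U_{b}$ is smooth of pure dimension $d(b)$.
\end{lem}

\begin{proof}
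The differential is the evaluation of $H^{0}(S,\co_{S}(C-\sigma))$ at the nodes. This space equals $H^{0}(C,\co_{C}(C-\sigma))$, as $\co_{S}(-\sigma)$ has no cohomology. By adjunction, the sections of $\co_{C}(C-\sigma)$ vanishing at the nodes form the sheaf $\nu_{*}\cn$, and we have seen that $H^{1}(Y,\cn)=0$.
\end{proof}

The irreducible components of $U_{b}$ are thus disjoint. We call them the \emph{components of level $b$}, and we denote by $\overline{Z}$ the closure of a component $Z$ in $A(n,D)$.

Let $C\in U_{b}$ and let $J$ be a set of nodes of $C$. The curves close to $C$ in which exactly the nodes of $J$ are smoothed form a connected set. They lie in a component of level $b+2|J|$, which we denote by $\langle C,J\rangle$. Lemma \ref{independent} has the following immediate consequences.
\begin{enumerate}[topsep=3pt,noitemsep,label=(\alph*)]
\item A component $Z$ satisfies $C\in\overline{Z}$ if and only if $Z=\langle C,J\rangle$ for some $J$.
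\item The component $\langle C,J\rangle$ doesn't change when $C$ moves in $U_{b}$ and $J$ is transported by continuity.
\item If $C_{1}$ is obtained from $C$ by smoothing $J_{1}\subset J$, then $\langle C,J\rangle=\langle C_{1},J-J_{1}\rangle$.
\end{enumerate}
By (a) and (b), if $\overline{Z}$ contains one member of a component $Z'$, then it contains $Z'$. In this case we write $Z'\preceq Z$.

Let $n=n_{1}+n_{2}$ and $D=D_{1}+D_{2}$, and let $Z_{i}\subset A(n_{i},D_{i})$ be a component of level $b_{i}$.
The map $(C_{1},C_{2})\mapsto C_{1}+C_{2}$ has finite fibers, and $b(C_{1}+C_{2})\le b_{1}+b_{2}$. Since $d(b)$ is additive in $(n,m,b)$, Corollary \ref{general bound}(2) shows that the general sums are dense in a component of level $b_{1}+b_{2}$, denoted $Z_{1}+Z_{2}$.
This operation preserves the relation $\preceq$, by continuity. Decomposing a member into its irreducible components, we see that every component is a sum of components consisting of integral curves.

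\section{Finite \'etale coverings and the primitive components}

\subsection{Reduction to the primitive components}

\begin{defn}
A reduced curve $Y$, finite over $X$, is \emph{primitive} if $Y\times_{X}X'$ is connected for every connected finite \'etale covering $X'\to X$.
\end{defn}

A smooth $Y$ is primitive if and only if it is connected and $\pi_{1}(Y)\to\pi_{1}(X)$ is surjective, that is, its maximal \'etale subcovering is trivial.

For a set $J$ of nodes of $C\in U_{b}$, let $Y_{J}$ be the partial normalization of $C$ which keeps exactly the nodes of $J$. The normalizations of the nearby members of $\langle C,J\rangle$ are flat deformations of $Y_{J}$ over $X$. The number of connected components is locally constant in a proper flat family of reduced curves, so we get:

\begin{lem}\label{count components}
Let $X'\to X$ be finite \'etale, and let $Y$ be the normalization of any member of $\langle C,J\rangle$. Then $Y\times_{X}X'$ and $Y_{J}\times_{X}X'$ have the same number of connected components.
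\end{lem}

We call a component \emph{primitive} if the normalizations of its members are primitive. By the lemma, $\langle C,J\rangle$ is primitive if and only if $Y_{J}$ is.

Let $q:X'\to X$ be a connected \'etale covering of degree $k$, with $k\mid n$, and let $D'$ be an effective divisor with $q_{*}D'=D$. The curve $X'$ has genus $k(h-1)+1$ and $q^{*}L$ has degree $k\ell$, so the pair $(X',q^{*}L)$ satisfies our standing hypothesis. Let $A'(n/k,D')$ be the corresponding space of divisors on $S\times_{X}X'$. The numbers $m$, $n\ell$, $ne$ and $d(b)$ are the same for it as for $A(n,D)$.

The push-forward of divisors $q_{*}:A'(n/k,D')\to A(n,D)$ has finite fibers, and $b(q_{*}C')\le b(C')$. So by Corollary \ref{general bound}(2), it maps the general members of a component $Z'$ of level $b$ onto a dense subset of a component of level $b$, denoted $q_{*}Z'$. This operation also preserves $\preceq$.

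\begin{lem}\label{reduction}
Let $C\in U_{b}$ be integral. Then $C=q_{*}C'$ for some $(X',D')$ as above and some member $C'$ of a primitive component of level $b$ over $X'$. The covering $X'$ is the maximal \'etale subcovering of the normalization of $C$, and $(D',C')$ is unique up to $\aut(X'/X)$.
In particular, the components consisting of integral curves are exactly the $q_{*}Z'$ with $Z'$ primitive.
\end{lem}

\begin{proof}
Let $Y\to X'\to X$ be the factorization through the maximal \'etale subcovering, and let $C'$ be the image of $Y$ in $S\times_{X}X'$. It is a component of the nodal curve $C\times_{X}X'$, its normalization $Y$ is primitive over $X'$, and $q_{*}C'=C$.
Conversely, any $C'$ as in the statement is birational to $C$. It therefore gives a factorization $Y\to X'\to X$ with a primitive first map, and such a factorization is unique up to isomorphism.
\end{proof}

For $n=1$ we have $\bmax=0$. The horizontal curves are then sections, and they form a single component, which is primitive.

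\begin{prop}\label{existence}
For $n\ge 2$, there is a chain of components $Z_{0}\preceq Z_{2}\preceq Z_{4}\preceq\cdots\preceq Z_{\bmax}$ in $A(n,D)$, such that $Z_{b}$ has level $b$ and is primitive for $b>0$.
\end{prop}

\begin{proof}
As $h\ge 1$, there is a connected \'etale covering of $X$ of degree $n-1$. Pushing forward its component of sections, we get a component of level $0$ in $A(n-1,0)$ consisting of integral curves. Let $Z_{0}$ be its sum with the component of sections in $A(1,D)$.
Take a general member $C=C_{1}+C_{2}$, with $C_{1}$ the section. It has $\bmax/2$ nodes, and $C_{1}\cdot C_{2}=(n-1)(\ell+m)>0$. Order the nodes, starting with a point of $C_{1}\cap C_{2}$, and let $J_{i}$ consist of the first $i$ of them.

For $i\ge 1$ and $X'$ connected \'etale over $X$, the curve $C_{1}\times_{X}X'$ is connected and it meets every other irreducible component of $Y_{J_{i}}\times_{X}X'$. So $Y_{J_{i}}$ is primitive, and we can take $Z_{2i}=\langle C,J_{i}\rangle$.
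\end{proof}

\subsection{The theorem of Gabai and Kazez}

In the rest of this section, $n\ge 2$ and $b$ is positive and even.

\begin{thm}[Gabai--Kazez \cite{gk}, see also \cite{bujokas}, \S1.1]\label{gabai kazez}
The Hurwitz space of the primitive coverings of $X$ of degree $n$, simply branched at $b$ points, is connected.
\end{thm}

Such a covering has monodromy group $\kss_{n}$. Indeed, the conjugates of the local monodromies generate a normal subgroup of the monodromy group, whose orbits define an \'etale subcovering. This subgroup is therefore transitive, and it is generated by transpositions.

Let $\ch$ be the space of the triples $(Y,\pi,P)$, where $\pi:Y\to X$ is as in the theorem and is unramified over $D$, and $P$ is an effective divisor with $\pi_{*}P=D$. It is smooth of dimension $b$ (an orbifold if $n=2$).

\begin{lem}\label{hurwitz}
The space $\ch$ is irreducible.
\end{lem}

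\begin{proof}
The coverings unramified over $D$ form a dense open subset of the Hurwitz space, which is smooth. By Theorem \ref{gabai kazez}, it is then enough to connect two triples which have the same $(Y,\pi)$, and whose divisors $P$ differ only over one point $x\in D$. Let $P_{0}$ be their common part over $D_{0}=D-x$.

For $x'$ outside $D_{0}$ and the branch locus, call two points $y_{1},y_{2}\in\pi^{-1}(x')$ equivalent if the triples $(Y,\pi,P_{0}+y_{i})$ lie in the same connected component of the space $\ch$ attached to $D_{0}+x'$.
As $x'$ varies, these spaces form a topologically locally trivial family. So the equivalence relation is invariant under parallel transport, hence under $\kss_{n}$.
Take $x'$ close to a branch point, and let the branch point turn once around $x'$ inside a small disc. This loop exchanges two points of $\pi^{-1}(x')$ and it restores $(Y,\pi,P_{0})$. So two distinct points are equivalent, and by the $\kss_{n}$-invariance all the points of the fiber are.
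\end{proof}

For a covering of degree $n$ with branch divisor of degree $b$ and for $\pi_{*}P=D$, the line bundle $\cm=\pi^{*}L(P)$ satisfies
\begin{equation}\label{degree m}
\deg\cm-\deg K_{Y}=ne+m-b,\qquad \chi(\cm)=d(b)-b.
\end{equation}
The next proposition is the counterpart on $S$ of the result of Bujokas.

\begin{prop}\label{few}
If $b<ne+m$ or $b\le 4$, there is at most one primitive component of level $b$.
\end{prop}

\begin{proof}
Let $Z$ be such a component. Suppose first that $b<ne+m$, so that $\cm$ is always non-special. The members of $Z$ with a given branch divisor form a family of dimension at most $d(b)-b$, so the branch divisors of the members of $Z$ are dense in $\sym^{b}X$.
Hence the general member of $Z$ is a curve $C_{\lambda}$ with $(Y,\pi,P)\in\ch$. The spaces $H^{0}(Y,\cm)$ form a vector bundle over $\ch$, whose total space is irreducible of dimension $d(b)$. So $\overline{Z}$ is the closure of its image in $A(n,D)$.

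As $ne\ge 4$, the only remaining case is $b=4$, $n=e=2$, $m=0$. If $h=1$, then $\bmax=4$ and $U_{4}$ is open in $A(2,0)$.
Let $h\ge 2$. The bundle $\cm$ is non-special unless $\cm\cong K_{Y}$, and then $h^{0}(\cm)=d(4)-3$. In that case, taking norms, we find that the branch divisor lies in $|2L-2K_{X}|$. This linear system has degree $4$, hence dimension at most $2$.
Such curves therefore form a family of dimension less than $d(4)$, and we conclude as before with the open subset of $\ch$ where $\cm$ is non-special.
\end{proof}

\subsection{The monodromy of the nodes}

By Propositions \ref{existence} and \ref{few}, $Z_{2}$ is the unique primitive component of level $2$. Its members have $\delta=\bmax/2-1$ nodes.

\begin{prop}\label{monodromy}
For every $j$, the monodromy group of $Z_{2}$ acts transitively on the sets of $j$ nodes of a member.
\end{prop}

\begin{proof}
We can assume that $\delta\ge 2$. Fix a general $(Y,\pi,P)\in\ch$, with branch divisor $B\in\sym^{2}X$. By the proof of Proposition \ref{few}, $C_{\lambda}$ belongs to $Z_{2}$ for a general $\lambda\in H^{0}(Y,\cm)$. We will vary only $\lambda$.
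By (\ref{degree m}), any $ne+m-3$ points of $Y$ impose independent conditions on $H^{0}(Y,\cm)$.

Let $\Gamma$ be the curve of the unordered pairs $\{y_{1},y_{2}\}$ of distinct points of $Y-P$ with the same image in $X$. It is irreducible, as the monodromy group of $\pi$ is $\kss_{n}$.
Each pair defines, up to a scalar, the linear form $\lambda\mapsto\lambda(y_{1})-\lambda(y_{2})$, and the nodes of $C_{\lambda}$ correspond to the pairs whose form vanishes at $\lambda$.

None of these forms is zero. This is clear if $ne+m\ge 5$. Otherwise $n=e=2$ and $m=0$, so $\delta=2h-1$ and $h\ge 2$. If the form of a pair over $x$ were zero, we would have $\cm(-y_{1}-y_{2})\cong K_{Y}$, whence $B\sim 2L-2K_{X}-2x$. These classes form a curve in $\pic^{2}X$, while the classes of effective divisors form a surface. So this doesn't happen for a general $B$.

The common kernel of the forms is $H^{0}(X,L)$. We obtain a non-degenerate morphism
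$$
\psi:\Gamma\to\bp^{r},\qquad r=m+(n-1)(\ell+1-h)-2,
$$
and the nodes of a general $C_{\lambda}$ are the preimage of a general hyperplane. Let $\kappa$ be the degree of $\psi$ onto its image. Then $\kappa$ divides $\delta$, and $\delta\ge\kappa r$.

The incidence variety of the pairs and the sections $\lambda$ is a vector bundle over $\Gamma$, so the monodromy is transitive on the nodes. This proves the proposition if $\delta\le 3$.
Suppose that $\delta\ge 4$. By the uniform position theorem, it is enough to show that $\kappa=1$.

If $ne+m\ge 7$, any four points impose independent conditions, and $\psi$ is injective.
Otherwise $(n,e,m)=(3,2,0)$ or $n=2$. In the first case $\delta=6h-1$ and $r=2h$, so $\kappa$ is odd and less than $3$.

Let $n=2$, so that $\delta=\ell+m-1\ge 2h-1$ and $r=\delta-h$. Assume that $\kappa\ge 2$. Then $\delta\le 2h$.
If $\delta=2h-1$, then $\kappa\ge 3$ and $3(h-1)\le 2h-1$, which contradicts $\delta\ge 4$.
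If $\delta=2h$, then $h\ge 2$, $\kappa=2$ and the image of $\psi$ is a rational normal curve of degree $h$. As $\Gamma$ is open in $X$, the curve $X$ is hyperelliptic and the image $E$ in $X$ of the nodes of $C_{\lambda}$ lies in $|h\,g^{1}_{2}|$.
But $2E+B$ is the divisor of the discriminant $a_{1}^{2}-4a_{0}a_{2}\in H^{0}(X,L^{2}(2D))$. This determines the class of $B$, which is absurd because $B$ is general.
\end{proof}

\section{The degeneration theorem}

In this section we show that every component of positive level has a component of the next lower level in its closure.

\begin{prop}\label{find drop}
Let $Z$ be a component of level $b\ge 2n$. Then $\overline{Z}$ contains a horizontal curve $C$ with $b(C)=b-2$.
\end{prop}

\begin{proof}
Assume the contrary. The homotheties of $L$ define an action of $\gm$ on $A(n,D)$ with weights $1,\cdots,n$. It preserves $\overline{Z}$ and doesn't change the covering $Y_{a}\to X$.
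Fix $x_{0}\in X-D$, and let $s(a)$ be the number of points of $Y_{a}$ over $x_{0}$.

Consider the $\gm$-stable irreducible closed subvarieties $Q\subset\overline{Z}$ whose general member $a$ is horizontal and satisfies
\begin{equation}\label{condition q}
b(a)=b\quad\text{and}\quad \dim Q\ge d(b)-n+s(a).
\end{equation}
The variety $\overline{Z}$ is one of them. Choose $Q$ for which the general value $s$ of $s(a)$ is minimal, and let
$$
\Omega=\big\{a\in Q\ \big|\ b(a)=b,\ s(a)\ge s\big\}.
$$
It is a dense $\gm$-stable constructible subset of $Q$.

We claim that $Q-\Omega$ has codimension at least two. Otherwise, its closure has an irreducible component $W$ of codimension one in $Q$, which is $\gm$-stable. Let $n',m',b',t'$ be the invariants of its general member as in Corollary \ref{general bound}, and let $s'$ be the general value of $s(a)$ on $W$. Then $t'\le s'$.
We have $b'\le b$ by Lemma \ref{semicontinuity}. We have also $t'\le s$, because the number of distinct roots of a monic polynomial doesn't increase under specialization.
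Comparing (\ref{condition q}) with Corollary \ref{general bound}(1), we get
$$
(m-m')+(n-n')(\ell-h)+\frac{b-b'}{2}+(s-t')\le 1,
$$
where the four terms are non-negative integers. The general member of $W$ is not in $\Omega$, so one of the last two terms is positive, and the other three vanish. As $\ell-h\ge 1$, this member is horizontal.
The case $b'=b-2$ is excluded by our assumption. Hence $b'=b$ and $s'<s$. Then $W$ satisfies (\ref{condition q}), which contradicts the minimality of $s$. This proves the claim.

The quotient $(Q-\{0\})/\gm$ is a projective variety. By the claim, two general points of it lie on a complete irreducible curve contained in the image of $\Omega$. Let $T$ be the normalization of this curve, and consider the map
$$
T\to\sym^{b}X,\quad \tau\mapsto B(\tau).
$$
It agrees with a morphism on a dense open subset of $T$. Near any point, $T$ lifts to $Q$ after a ramified base change. So by Lemma \ref{semicontinuity}, $B(\tau)$ is at most the value at $\tau$ of the extended morphism. Both divisors have degree $b$, so they are equal, and the map is a morphism.

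The multiplicity of $x_{0}$ in $B(\tau)$ is $n-s$ for a general $\tau$, and it is at most $n-s$ for every $\tau$ by the definition of $\Omega$. Hence $B(\tau)-(n-s)x_{0}$ defines a morphism
$$
T\to\sym^{b-n+s}(X-\{x_{0}\}).
$$
The target is affine, so the morphism is constant. We conclude that the branch divisor is constant on a dense subset of $Q$.

There are finitely many triples $(Y,\pi,P)$ with this branch divisor, so $\dim Q\le h^{0}(Y,\cm)$ for one of them. Let $Y_{i}$ be a component of $Y$, with $n_{i}$ and $m_{i}$ as before. Then
$$
h^{0}(Y_{i},\cm)\le m_{i}+n_{i}(\ell+1-h).
$$
This follows from Riemann--Roch if $\cm$ is non-special on $Y_{i}$. Otherwise it follows from Clifford's bound $\frac{1}{2}(n_{i}\ell+m_{i})+1$, because $\ell\ge 2h$.
Summing over $i$, we get $\dim Q\le d(b)-b/2$. With (\ref{condition q}), this gives $b/2\le n-s<n$, a contradiction.
\end{proof}

The curve obtained in this way need not be nodal. The next lemma replaces it by a nodal one.

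\begin{lem}\label{purity}
Let $Z$ be a component of level $b$. If $\overline{Z}$ contains a horizontal curve $C_{0}$ with $b(C_{0})=b-2$, then there is a component $Z'\preceq Z$ of level $b-2$.
\end{lem}

\begin{proof}
Let $\delta$ be the number of nodes of the members of $Z$, so that $\delta(C_{0})=\delta+1$. We work over the open subset of the horizontal curves in $\overline{Z}$.
Let $\widetilde{Z}\subset\overline{Z}\times\mathrm{Hilb}^{\delta}(S)$ be the closure of the graph of the map which sends a member of $Z$ to its set of nodes.
On the universal curve over $\widetilde{Z}$, let $\ci\subset\co$ be the ideal of the universal subscheme, and let $\crr=\mathcal{H}om(\ci,\co)$.

The fibers are Gorenstein curves and the ideals $\ci_{z}$ are torsion-free, so $\mathcal{E}xt^{1}(\ci_{z},\co_{z})=0$ for every $z\in\widetilde{Z}$. Hence $\crr$ is flat over $\widetilde{Z}$ and its formation commutes with base change (\cite{ak}, Theorem 1.10).
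The pairing $\crr\otimes\ci\to\co/\ci$ vanishes over $Z$. It vanishes then everywhere, because $\co/\ci$ is flat over the integral variety $\widetilde{Z}$. So $\crr=\mathcal{E}nd(\ci)$ is a sheaf of algebras.
By Gorenstein duality, $\crr_{z}/\co_{z}$ has length $\delta$ and $\ci_{z}=\mathcal{H}om(\crr_{z},\co_{z})$. Thus $\cy=\mathrm{Spec}\,\crr$ is a flat family of partial normalizations, smooth over $Z$, and $\cy_{z}$ determines $\ci_{z}$.

If $z$ lies over $C_{0}$, then $\delta(\cy_{z})=1$. So $\cy_{z}$ is obtained from the normalization of $C_{0}$ by gluing two points to a node or by pinching one point to a cusp. These points lie over the singular locus of $C_{0}$, so there are finitely many such $z$. The proper surjection $\widetilde{Z}\to\overline{Z}$ is therefore finite over a neighborhood of $C_{0}$.

In the miniversal deformation of a node or a cusp, the discriminant is a hypersurface. So the singular fibers of $\cy$ lie over a hypersurface in a neighborhood of $z$. Its image contains an irreducible subvariety of $\overline{Z}$ of dimension $d(b)-1=d(b-2)$, on which $b(C)\le b-2$. We conclude by Corollary \ref{general bound}(2).
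\end{proof}

\begin{thm}\label{degeneration}
For every component $Z$ of level $b>0$, there is a component $Z'\preceq Z$ of level $b-2$.
\end{thm}

\begin{proof}
Since the sums and the push-forwards preserve $\preceq$, we can assume by \S\ref{smoothing} and Lemma \ref{reduction} that $Z$ is primitive. Then $n\ge 2$, as $b>0$.
If $b\ge 2n$, we apply Proposition \ref{find drop} and Lemma \ref{purity}.
Otherwise $b<2n\le ne+m$. By Proposition \ref{few}, $Z$ is the component $Z_{b}$ of Proposition \ref{existence}, and we take $Z'=Z_{b-2}$.
\end{proof}

\section{The classification theorems}

\subsection{The uniqueness of the primitive component}

Theorem \ref{degeneration} doesn't say that $Z'$ is primitive when $Z$ is. We show that this can be arranged.

\begin{lem}\label{redundant node}
For every primitive component $Z$ of level $b\ge 4$, there is a primitive component $Z^{-}\preceq Z$ of level $b-2$.
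\end{lem}

\begin{proof}
Applying Theorem \ref{degeneration} repeatedly, we can write $Z=\langle C_{0},J_{0}\rangle$ with $C_{0}\in U_{0}$ and $|J_{0}|=b/2\ge 2$. The curve $Y_{J_{0}}$ is connected, so its dual graph has two edges with a common vertex.
Smoothing these two nodes, we get a component $Q\preceq Z$ of the form $Q=Q_{1}+R$. Here $Q_{1}$ has level $4$ and consists of integral curves, while $R$ has level $0$ and may be absent.

By Lemma \ref{reduction} and Proposition \ref{few}, we have $Q_{1}=q_{*}Z'_{4}$ for an \'etale covering $q:X'\to X$, where $Z'_{2}\preceq Z'_{4}$ are the primitive components of level $2$ and $4$ over $X'$ given by Proposition \ref{existence}.
Take general members $C_{1}\in q_{*}Z'_{2}$ and $C_{2}\in R$, so that $C=C_{1}+C_{2}$ belongs to $U_{2}$.
As $q_{*}Z'_{2}\preceq Q_{1}$, there is a node $w$ of $C_{1}$ with $Q_{1}=\langle C_{1},\{w\}\rangle$, and then $Q=\langle C,\{w\}\rangle$.
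As $Q\preceq Z$, properties (a) and (c) of \S\ref{smoothing} give a set $J$ of nodes of $C$, not containing $w$, such that
$$
Z=\langle C,J\cup\{w\}\rangle.
$$
Let $Z^{-}=\langle C,J\rangle$. It has level $b-2$ and $Z^{-}\preceq Z$. It remains to show that $Y_{J}$ is primitive.

Let $X''\to X$ be a connected finite \'etale covering. Let $Y_{1}$ be the normalization of $C_{1}$, and let $Y_{1,w}$ be the partial normalization which keeps only $w$.
Both $Y_{1}$ and the normalization of a general member of $Q_{1}$ are primitive over $X'$. So their pull-backs to $X''$ have as many connected components as $X'\times_{X}X''$.
By Lemma \ref{count components}, the curves $Y_{1}\times_{X}X''$ and $Y_{1,w}\times_{X}X''$ have then the same number of connected components.
This means that every node over $w$ joins two points on the same connected component of $Y_{1}\times_{X}X''$. Separating these nodes doesn't disconnect the connected curve $Y_{J\cup\{w\}}\times_{X}X''$. Hence $Y_{J}\times_{X}X''$ is connected.
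\end{proof}

\begin{thm}\label{primitive theorem}
Let $b$ be even. The space $A(n,D)$ has a primitive component of level $b$ if and only if either $n=1$ and $b=0$, or $0<b\le\bmax$. This component is unique.
\end{thm}

\begin{proof}
The case $n=1$ has been treated before Proposition \ref{existence}. Let $n\ge 2$. An \'etale covering of degree $n$ is not primitive, so the condition is necessary. It is sufficient by Proposition \ref{existence}.

Let $Z$ be primitive of level $b$. By Lemma \ref{redundant node} and Proposition \ref{few}, we have $Z_{2}\preceq Z$. Fix $C\in Z_{2}$. Then $Z=\langle C,J\rangle$ for a set $J$ of $b/2-1$ nodes. By Proposition \ref{monodromy} and property (b) of \S\ref{smoothing}, this component doesn't depend on $J$.
\end{proof}

\subsection{Consequence for the Severi varieties}\label{consequence}

We let now the divisor $D$ vary. Let $\cd$ be either $\sym^{m}X$ or a very ample complete linear system $|M|$ of degree $m$, and let $\cd^{\circ}\subset \cd$ be the dense open subset of the reduced divisors.
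Let $V_{\cd}$ be the locus of the curves $C\in V_{n,m,g}$ with $C\cap\sigma\in\cd$. It is $V_{n,m,g}$ in the first case, and $V_{n,m,g}\cap|n\sigma_{0}+p^{*}M|$ in the second.
For a connected finite \'etale covering $q:X'\to X$, let
$$
\cd_{X'}=\big\{D'\in\sym^{m}X'\ \big|\ q_{*}D'\in\cd^{\circ}\big\}.
$$
It is a finite \'etale covering of $\cd^{\circ}$, on which $\aut(X'/X)$ acts. We define $b$ by the equation (\ref{def b}).

\begin{thm}\label{classification}
Every irreducible component of $V_{\cd}$ has dimension $\dim\cd+d(b)$, and its general member is nodal. The set of the irreducible components is in bijection with
$$
\bigsqcup_{X'}\ \pi_{0}(\cd_{X'})\big/\aut(X'/X),
$$
where $X'$ runs through the isomorphism classes of the admissible coverings. The covering attached to a component is the maximal \'etale subcovering of its general member.
\end{thm}

\begin{proof}
The spaces $A(n,D)$ form a vector bundle $\ca$ over $\cd$, and $V_{\cd}$ is open in a $\delta$-constant locus of $\ca$. So its components have dimension at least $\dim\cd+d(b)$. By Lemma \ref{dimension}(1), the fibers of $V_{\cd}\to\cd$ have dimension at most $d(b)$.
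Hence each component has the stated dimension and dominates $\cd$, and its general member is nodal by the case of equality. We can thus replace $V_{\cd}$ by the dense open subset $\cu$ of the nodal curves lying over $\cd^{\circ}$.

For a covering $X'$ of degree $k\mid n$, let $\cu_{X'}$ be the space of the pairs $(D',C')$, with $D'\in\cd_{X'}$ and $C'$ in a primitive component of level $b$ of $A'(n/k,D')$.
The morphism $\cu_{X'}\to\cd_{X'}$ is smooth by Lemma \ref{independent}. By Theorem \ref{primitive theorem}, its fibers are non-empty and connected if $X'$ is admissible, and they are empty otherwise. So $\pi_{0}(\cu_{X'})=\pi_{0}(\cd_{X'})$ for an admissible $X'$.

The push-forward $q_{*}$ maps a dense open subset of each component of $\cu_{X'}$ into $\cu$, with finite fibers. As the dimensions are equal, it dominates a component of $\cu$. By Lemma \ref{reduction}, every point of $\cu$ comes from exactly one $X'$, and its preimage in $\cu_{X'}$ is one orbit of $\aut(X'/X)$. The theorem follows.
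\end{proof}

If $\cd=\sym^{m}X$, then $\cd_{X'}$ is open in $\sym^{m}X'$, hence connected, and $m+d(b)=2m+ne+g-1$. This proves Theorem \ref{main numerical}, and with it Corollary \ref{main hitchin}. Theorem \ref{main linear} results from the following computation.

\begin{prop}\label{lifts}
Let $\cd=|M|$ be very ample, and let $X'$ correspond to the subgroup $H\subset\pi_{1}(X)$. Then $\pi_{0}(\cd_{X'})$ is in bijection with $H_{1}(X,\bz)/\overline{H}$, in such a way that an element of $\aut(X'/X)=N(H)/H$ acts as the translation by $m$ times its class.
\end{prop}

\begin{proof}
Let $\widetilde{X}\to X$ be the Galois closure of $X'$, with group $G$ acting on the right, and write $X'=\widetilde{X}/G'$. Then $H_{1}(X,\bz)/\overline{H}=G/G'[G,G]$.
Fix $D=x_{1}+\cdots+x_{m}\in\cd^{\circ}$ and a point $\tilde{x}_{i}\in\widetilde{X}$ over each $x_{i}$. Note that $m\ge 3$, as $h\ge 1$.
Let $\Pi\subset G^{m}\rtimes\kss_{m}$ be the monodromy group of $\pi_{1}(\cd^{\circ})$ acting on the preimage of $D$ in $\widetilde{X}$. It is transitive, because the incidence variety in $\widetilde{X}\times\cd$ is a projective bundle over $\widetilde{X}$.

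The group $\pi_{1}(\cd^{\circ})$ is generated by the meridians of the dual hypersurface, whose general point is a divisor with exactly one double point. A meridian acts therefore by an element $r_{ij}(\gamma)$, $\gamma\in G$, which exchanges $\tilde{x}_{i}$ and $\tilde{x}_{j}\gamma$ and fixes the points $\tilde{x}_{i'}$ with $i'\neq i,j$.
By transitivity, the pairs $\{i,j\}$ which occur form a connected graph. Changing the points $\tilde{x}_{i}$ along a spanning tree, we can assume that $\kss_{m}\subset\Pi$.
The set $G_{0}=\{\gamma\mid r_{ij}(\gamma)\in\Pi\}$ is then independent of $(i,j)$. It is a subgroup, because
$$
r_{23}(\gamma')\,r_{12}(\gamma)\,r_{23}(\gamma')=r_{13}(\gamma'\gamma).
$$
We have $\Pi\subset G_{0}^{m}\rtimes\kss_{m}$, so $G_{0}=G$ by transitivity.

The divisors $D'$ over $D$ are the images of the divisors $\sum\tilde{x}_{i}\gamma_{i}$, with $(\gamma_{i})\in(G/G')^{m}$, and $\pi_{0}(\cd_{X'})$ is the set of their orbits under $\Pi$.
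The class of $\gamma_{1}\cdots\gamma_{m}$ in $G/G'[G,G]$ is preserved by every $r_{ij}(\gamma)$. It is a complete invariant. Indeed, $\Pi$ contains the elements $(\gamma,\gamma^{-1},1,\cdots,1)$ and their permutations, so every orbit contains a tuple $(\gamma_{1},1,\cdots,1)$. Moreover, $\Pi$ contains $([\gamma,\gamma'],1,\cdots,1)$, which is the commutator of $(\gamma,\gamma^{-1},1,\cdots)$ and $(\gamma',1,\gamma'^{-1},\cdots)$.
Finally, an element of the normalizer of $G'$ multiplies all the $\gamma_{i}$ on the right, so it multiplies the invariant by its $m$-th power.
\end{proof}

\begin{example}
Let $h=1$, $\ell=2$, $n=4$ and $m=0$, so that $b=2g-2$ and the smooth spectral curves have genus $13$. The lattice $\bz^{2}$ has three subgroups of index $2$ and seven of index $4$. Hence $V_{4,0,g}$ has seven irreducible components for $g=1$, four for $2\le g\le 5$, and it is irreducible for $6\le g\le 13$.
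\end{example}

\begin{example}\label{sharp}
We show that Theorem \ref{main numerical} fails for $\ell=2h-1$. Let $X$ be hyperelliptic of genus $h\ge 2$, let $x\neq x'$ be two Weierstrass points, and let $L=K_{X}(x)$. Take $n=2$, $m=0$ and $b=2$, so that the maximal \'etale subcovering is always trivial. The members of $U_{2}$ are the curves
$$
(y-\alpha)^{2}=\beta,\qquad \alpha\in H^{0}(X,L),\quad \beta\in H^{0}(X,L^{2}),\quad \mathrm{div}(\beta)=2E+B,
$$
where $\deg B=2$ and $E+B$ is reduced. The proof of Lemma \ref{independent} needs only $e\ge 1$, so $U_{2}$ is smooth of dimension $2h+1$.

The curves with $E\in|K_{X}|$ and $B\in g^{1}_{2}$ form an irreducible family of dimension $h+(h-1)+1+1=2h+1$. It is dense in a component of $U_{2}$, on which $E\sim K_{X}$.
On the other hand, let $E$ be the sum of $x+x'$ and of $h-2$ general members of $g^{1}_{2}$, and let $B$ be another general member. Then $E+B$ is reduced and $2E+B\sim(2h-1)g^{1}_{2}\sim 2L$, but $E\not\sim K_{X}$. So the Severi variety has at least two irreducible components.
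\end{example}

\end{document}
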